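\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\numberwithin{equation}{section}

\def\aut#1{\operatorname{Aut}(#1)}
\def\inn#1{\operatorname{Inn}(#1)}
\def\supp{\operatorname{supp}}
\def\Theo{\operatorname{Th}}
\def\Tr{\operatorname{Tr}}
\def\Rel{\operatorname{Rel}}
\def\Inj{\operatorname{Inj}}
\def\Min{\operatorname{Min}}
\def\inv{^{-1}}
\def\str#1{\langle#1\rangle}
\def\f{\varphi}
\def\s{\sigma}
\def\Z{\mathbf Z}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Tolstykh's theorem that the
full second-order theory of an infinite cardinal $\lambda$ is
interpretable in the first-order theory of the automorphism group of
a free nilpotent group of rank $\lambda$ and class at least two. The
same interpretation works in every variety of groups that contains
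the nilpotent groups of class two.
\end{abstract}

\title[Second-order logic in automorphism groups]{A short
interpretation of second-order logic in the automorphism groups of
free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a free algebra of infinite rank $\lambda$ in some variety,
and let $\Theo_2(\lambda)$ be the full second-order theory of
$\lambda$ as a set without structure. S.~Shelah \cite{ShCler} showed
that, for $\lambda$ large enough relative to the language, the
first-order theory of the endomorphism semigroup of $F$ {\it
syntactically interprets} $\Theo_2(\lambda)$. This means that one can
assign to each second-order sentence $\chi$ a first-order sentence
$\chi^*$ which belongs to the former theory exactly when $\chi$
belongs to the latter. He asked in which varieties the group $\aut F$
can replace the endomorphism semigroup \cite[Problem 3.14]{ShMathJap}.

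V.~Tolstykh obtained positive answers for vector spaces
\cite{ToAPAL}, free groups \cite{ToFree}, free nilpotent groups of
class $\ge 2$ \cite{ToNil} and free abelian groups \cite{ToAb}. His
proof in the nilpotent case has several layers. A study of involutions
lowers the class to two. Results of \cite{ToCamb} then recover the
abelianization and its direct summands, a construction from
\cite{ToAPAL} recovers its endomorphisms, and Shelah's theorem
finishes the argument. One may instead pass to the automorphism group
of the abelianization and quote \cite{ToAb}, but that paper also needs
an analysis of involutions, together with bounded generation in
$\operatorname{SL}(3,\Z)$ and the theorem on vector spaces.

This note proves the nilpotent case directly (Theorem \ref{Main}).
The proof involves no induction on the class and no classification of
involutions, and it uses none of the results above, Shelah's theorem
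included. Non-commutativity lets a single equation pick out $\lambda$
free generators, and so makes every relation on the group $\inn F$ of
inner automorphisms definable with parameters. We never have to
characterize these parameters, or $\inn F$ itself. Instead we map
$\inn F$ definably and injectively into the conjugacy class of every
element of order greater than two, and work in a smallest such class.
All we ask of the variety is that it contain the variety
$\mathfrak N_2$ of nilpotent groups of class $\le 2$. So the proof
also covers free groups and, for instance, free solvable groups of
derived length $\ge 2$, for which the result appears to be new. It
does not cover free abelian groups, and the groups of finite rank,
treated separately in \cite{ToNil}, are not considered.

Several ingredients have precedents. The plan of defining a basis with
parameters and then coding relations by maps is that of \cite{ShCler}
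and \cite{ToFree}. For absolutely free groups, Lemma \ref{Letters} is
a case of Kan's description of the basis of a group with a
comultiplication \cite{Kan}. Words that induce homomorphisms also
occur as the `beautiful terms' of \cite{ShCler}, and in
\cite[Section 4]{ToFree}, where centralizers are controlled through
fixed-point subgroups, as they are below. Lemma \ref{Quotient} is an
analogue of the representation of a linear map as a sum of two
invertible ones \cite{Zel}.

\section{Defining transvections}

Throughout, $\mathfrak V \supseteq \mathfrak N_2$ is a variety of
groups, $F$ is a free group of $\mathfrak V$ with a basis $X$ of
infinite cardinality $\lambda$, and $G=\aut F$. Thus $|F|=\lambda$.
We call the elements of $X$ {\it letters}, regard permutations of $X$
as elements of $G$, and compose maps from right to left. For
$u \in F$ let $\tau_u$ be the automorphism $v \mapsto uvu\inv$. Then
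$\tau_{uv}=\tau_u\tau_v$, and $g\tau_u g\inv=\tau_{g(u)}$ for
$g \in G$.

The hypothesis on $\mathfrak V$ enters only through the present
paragraph. Distinct letters $a,b$ can be mapped onto a basis of the
free group of rank two in $\mathfrak N_2$. There $c=[b,a]$ has
infinite order, $[b,a^2]=c^2$ and $(ab)^k=a^kb^kc^{k(k-1)/2}$. Hence
in $F$
\begin{equation} \label{Noncomm}
a^2b \ne ba^2, \qquad\text{and}\qquad
(ab)^k=a^kb^k \ \text{ only if }\ k \in \{0,1\}.
\end{equation}
Also $\Z \in \mathfrak V$, so a letter is a $k$th power only for
$k=\pm1$. Therefore an automorphism that takes a letter $a$ into
$\str a$ takes it to $a^{\pm1}$.

For $S,S' \subseteq X$ we have $\str S \cap \str{S'}=\str{S \cap S'}$,
as one sees by sending the letters outside $S$ to $1$. So for each
$u \in F$ there is a least set $S \subseteq X$ with $u \in \str S$. It
is finite, and we denote it by $\supp u$. A permutation of $X$ that
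fixes $u$ preserves $\supp u$. Consequently, {\it if a permutation of
$X$ fixes $S$ pointwise and has only infinite orbits outside $S$, then
its fixed-point subgroup in $F$ is $\str S$.}

Fix a partition
$$
X=\{x\} \sqcup Y \sqcup Y' \sqcup Y'', \qquad |Y|=|Y'|=|Y''|=\lambda,
$$
and a bijection $y \mapsto y'$ from $Y$ to $Y'$. Let $\alpha \in G$
interchange $y$ and $y'$ for all $y \in Y$, and let $\delta \in G$
send every $y \in Y$ to $yy'$; each of them fixes the remaining
letters.

\begin{Lem} \label{Letters}
An element $u \ne 1$ of $\str Y$ belongs to $Y$ if and only if
$\delta(u)=u\,\alpha(u)$.
\end{Lem}

\begin{proof}
The elements of $Y$ satisfy the equation. Conversely, write
$u=w(y_1,\ldots,y_n)$, where $w$ is a group word and the $y_i \in Y$
are distinct. The equation reads
$$
w(y_1y_1',\ldots,y_ny_n')=w(y_1,\ldots,y_n)\,w(y_1',\ldots,y_n').
$$
Arbitrary elements of $F$ may be substituted for these $2n$ letters,
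so $w$ induces a homomorphism from the direct power $F^n$ to $F$. On
the $i$th factor this homomorphism is a power map $v \mapsto v^{k_i}$,
and $k_i \in \{0,1\}$ by \eqref{Noncomm}. The images of different
factors commute and $F$ is not abelian, so at most one $k_i$ equals
$1$. Since $1 \ne u=y_1^{k_1}\cdots y_n^{k_n}$, we get $u \in Y$.
\end{proof}

Put $F_0=\str{X \setminus \{x\}}$. For $u \in F_0$, the {\it
transvection} $t_u \in G$ sends $x$ to $xu$ and fixes $F_0$ pointwise.
The map $u \mapsto t_u$ is an injective homomorphism, and
\begin{equation} \label{Conj}
g\,t_u\,g\inv=t_{g(u)} \qquad\text{whenever } g(x)=x
\text{ and } g(F_0)=F_0.
\end{equation}
Our index set will be
$$
T=\{t_y : y \in Y\}.
$$

\begin{Prop} \label{T-Definable}
For suitable $\bar p=(p_1,\ldots,p_7)$ in $G$, the set $T$ is defined
by the formula
$$
\Tr(t;\bar p):\quad
\exists g\,\Bigl(\,\bigwedge_{i=1}^4 gp_i=p_ig \ \wedge\
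t=gp_5g\inv\Bigr) \ \wedge\ p_6\,t\,p_6\inv=t\cdot p_7\,t\,p_7\inv.
$$
\end{Prop}

\begin{proof}
Choose permutations $\s_1,\s_2,\s_3$ of $X$ whose sets of fixed
letters are
$$
Y \cup Y', \qquad Y \cup Y'', \qquad \{x\},
$$
respectively, and whose other orbits are infinite. We identify $Y$
with $\lambda \times \Z$ and take $\s_3$ to act on $Y$ by
$(i,m) \mapsto (i,m+1)$. Let $H$ be the centralizer of
$\{\s_1,\s_2,\s_3,\tau_x\}$ in $G$.

Every $g \in H$ maps each of the fixed-point subgroups
$\str{Y \cup Y'}$, $\str{Y \cup Y''}$, $\str x$ onto itself. The first
two intersect in $\str Y$ and generate $F_0$, so $g\str Y=\str Y$ and
$g(F_0)=F_0$. Moreover $g(x)=x^{\pm1}$ and $\tau_{g(x)}=\tau_x$. As
$x^2$ is not central, $g(x)=x$. Thus \eqref{Conj} applies to $g$.

On the other hand, $H$ contains every permutation of $X$ that moves
only letters of $Y$ and commutes with $\s_3$. These permutations act
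transitively on $Y=\lambda \times \Z$. So for a fixed $y_0 \in Y$ we
have
$$
\{g\,t_{y_0}g\inv : g \in H\}=\{t_u : u \in U\},
\qquad\text{where } Y \subseteq U \subseteq \str Y \setminus \{1\}.
$$
By \eqref{Conj}, the equation
$\delta t_u\delta\inv=t_u\cdot\alpha t_u\alpha\inv$ is equivalent to
$\delta(u)=u\,\alpha(u)$. Lemma \ref{Letters} now shows that
$\bar p=(\s_1,\s_2,\s_3,\tau_x,t_{y_0},\delta,\alpha)$ works.
\end{proof}

The next two lemmas will let us map $T$ onto arbitrary non-empty
subsets of $\inn F$, and into conjugacy classes of $G$.

\begin{Lem} \label{Quotient}
For every function $f : Y \to F$ there are $\f,\psi \in G$ such that
$f(y)=\f(y)\inv\psi(y)$ for all $y \in Y$.
\end{Lem}

\begin{proof}
Split $Y$ into sets $Y_1,Y_2,\ldots$ of cardinality $\lambda$, and put
$Y_0=X \setminus Y$. Then $F$ is the union of the chain of subgroups
$E_n=\str{Y_0 \cup \dots \cup Y_n}$. Choose an injection
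$\f : Y \to Y$ such that $\f(y) \in Y_{n+1}$, where $n$ is least with
$f(y) \in E_n$. The complements of $Y$ and $\f(Y)$ in $X$ both have
cardinality $\lambda$, so we may extend $\f$ to a permutation of $X$.

Let $\theta$ be the endomorphism of $F$ that sends $\f(y)$ to
$\f(y)f(y)$ for $y \in Y$ and fixes the other letters. For $n \ge 1$
let $\theta_n$ agree with $\theta$ on $Y_n$ and fix the other letters.
It multiplies the letters of $Y_n$ by elements of $E_{n-1}$, which it
fixes; hence it is invertible and maps every $E_m$ onto itself. On
$E_n$ we have $\theta=\theta_n\cdots\theta_1$. So $\theta$ is an
automorphism, and we take $\psi=\theta\f$.
\end{proof}

\begin{Lem} \label{Classes}
Every $h \in G$ with $h^2 \ne 1$ has a conjugate $h_1$ such that the
map $t \mapsto t\,h_1t\inv$ is injective on $T$.
\end{Lem}

\begin{proof}
Some letter $a$ has $h(a) \notin \str a$, for otherwise $h$ would fix
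or invert each letter and $h^2$ would be $1$. So the finite set
$\supp h(a)$ contains a letter other than $a$. Conjugating $h$ by a
suitable permutation of $X$, we obtain $h_1$ and a letter $b \ne x$
such that the support of $u=h_1(b)$ contains $x$ and is disjoint from
$Y$.

For $y \in Y$ the automorphism $t_y h_1 t_y\inv$ takes $b$ to
$t_y(u)$. Suppose that $t_y(u)=t_z(u)$ for distinct $y,z \in Y$. Apply
the endomorphism that sends $y$ to $1$, sends $z$ to $x\inv$ and fixes
the other letters. The left side becomes $u$, and the right side
becomes the result of substituting $1$ for $x$ in $u$. Hence
$u \in F_0$, contrary to $x \in \supp u$.
\end{proof}

\section{Interpretations}

All the formulas constructed below are first-order formulas of the
language of groups, and they depend on neither $\mathfrak V$ nor
$\lambda$. We write $h^G$ for the conjugacy class of $h$ in $G$.
Distinct letters do not commute and so induce distinct inner
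automorphisms. Thus $|\inn F|=|T|=\lambda$.

\begin{Lem} \label{Coding}
There are formulas $\Rel_n(u_1,\ldots,u_n;\bar q)$, for $n \ge 1$, and
$\Inj(u,v;\bar r)$ with the following properties.

{\rm (a)} Every $n$-ary relation on $\inn F$ is defined by $\Rel_n$
for some $\bar q$ in $G$.

{\rm (b)} If $h \in G$ and $h^2 \ne 1$, then for some $\bar r$ in $G$
the formula $\Inj$ defines the graph of an injection $\inn F \to h^G$.
\end{Lem}

\begin{proof}
Consider the group word
$$
W(t;\tau,\f,\psi)=\f\,d\inv\f\inv\cdot\psi\,d\,\psi\inv,
\qquad\text{where } d=\tau\inv t\,\tau\,t\inv.
$$
For $t=t_y$ and $\tau=\tau_x$ we have $d=\tau_x\inv\tau_{xy}=\tau_y$,
whence
$$
W(t_y;\tau_x,\f,\psi)=\tau_{\f(y)\inv\psi(y)}.
$$
By Lemma \ref{Quotient}, {\it every} function $T \to \inn F$ therefore
has the form $t \mapsto W(t;\tau_x,\f,\psi)$ for some
$\f,\psi \in G$. By Proposition \ref{T-Definable} we may quantify over
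$T$.

(a) A non-empty subset of $\inn F^n$ has cardinality at most
$\lambda$, so it is the image of a function $T \to \inn F^n$. Take for
$\Rel_n$ the formula
$$
e=1 \ \wedge\ \exists t\,\Bigl(\Tr(t;\bar p) \wedge
\bigwedge_{i=1}^n u_i=W(t;\tau,\f_i,\psi_i)\Bigr),
$$
with $\bar q$ listing all free variables other than the $u_i$. A value
$e \ne 1$ gives the empty relation.

(b) Take for $\Inj$ the formula
$$
\exists t\,\bigl(\Tr(t;\bar p) \ \wedge\ u=W(t;\tau,\f,\psi)
\ \wedge\ v=t\,h_1t\inv\bigr),
$$
with $\bar r=(\bar p,\tau,\f,\psi,h_1)$. Choose the parameters so that
$\Tr$ defines $T$, the word $W$ gives a bijection $T \to \inn F$, and
$h_1$ is as in Lemma \ref{Classes}.
\end{proof}

For $g,h \in G$ write $g \preceq h$ if there is a tuple $\bar r$ in
$G$ such that
$$
\{(u,v) \in g^G \times G : G \models \Inj(u,v;\bar r)\}
$$
is the graph of an injection of $g^G$ into $h^G$. Here $\bar r$ ranges
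over all tuples of the appropriate length, so $g \preceq h$ is a
first-order condition without parameters. The same is true of
$$
\Min(g):\quad g^2 \ne 1 \ \wedge\
\forall h\,(h^2 \ne 1 \to g \preceq h).
$$
Finally, put
$$
\Rel_n^*(u_1,\ldots,u_n;\bar q,\bar r):\quad
\exists v_1\ldots v_n\,\Bigl(\,\bigwedge_{i=1}^n \Inj(u_i,v_i;\bar r)
\wedge \Rel_n(v_1,\ldots,v_n;\bar q)\Bigr).
$$

\begin{Prop} \label{Minimal}
Some element of $G$ satisfies $\Min$. If $g$ is any such element, then
$|g^G|=\lambda$, and every $n$-ary relation on $g^G$ is the
restriction to $g^G$ of the relation defined by $\Rel_n^*$ for some
$\bar q,\bar r$ in $G$.
\end{Prop}

\begin{proof}
We have $\tau_x^2 \ne 1$ by \eqref{Noncomm}, and
$\tau_x^G \subseteq \inn F$. So $\tau_x$ satisfies $\Min$ by Lemma
\ref{Coding}(b).

Let $g$ satisfy $\Min$. Then $|g^G| \ge \lambda$ by Lemma
\ref{Classes}. Since $g \preceq \tau_x$, some $\bar r$ yields an
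injection $j : g^G \to \inn F$, and so $|g^G|=\lambda$. Given an
$n$-ary relation $R$ on $g^G$, choose $\bar q$ defining $j(R)$ by
Lemma \ref{Coding}(a). With these $\bar q,\bar r$ the formula
$\Rel_n^*$ defines $R$ on $g^G$.
\end{proof}

\begin{Th} \label{Main}
There is a recursive map $\chi \mapsto \chi^*$, from second-order
sentences of the empty language to first-order sentences of the
language of groups, such that
$$
\chi \in \Theo_2(|F|) \iff \aut F \models \chi^*
$$
for every free group $F$ of infinite rank in a variety containing
$\mathfrak N_2$. In particular, this holds for every infinitely
generated free nilpotent group of class $\ge 2$. For all these groups
the first-order theory of $\aut F$ is unstable and undecidable.
\end{Th}

\begin{proof}
Replacing functions by their graphs, we may assume that all
second-order variables of $\chi$ are relation variables. Take a new
variable $g$ and, for each relation variable $R$, new tuples of
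variables $\bar q_R,\bar r_R$. Form $\chi'(g)$ from $\chi$ as follows:
\begin{itemize}
\item restrict the individual quantifiers to $g^G$;
\item replace each atomic formula $R(u_1,\ldots,u_n)$ by
$\Rel_n^*(u_1,\ldots,u_n;\bar q_R,\bar r_R)$;
\item replace each quantifier over $R$ by unrestricted quantifiers of
the same kind over $\bar q_R,\bar r_R$.
\end{itemize}
Suppose that $g$ satisfies $\Min$. Every value of $\bar q_R,\bar r_R$
determines some relation on $g^G$, and by Proposition \ref{Minimal}
every relation of the given arity arises in this way. By induction on
subformulas, $G \models \chi'(g)$ if and only if the set $g^G$
satisfies $\chi$ in full second-order logic. Such elements $g$ exist,
and all of them have $|g^G|=\lambda=|F|$. So we may take
$$
\chi^*=\exists g\,\bigl(\Min(g) \wedge \chi'(g)\bigr).
$$

With suitable parameters $\Rel_2$ defines a linear order on the
infinite set $\inn F$, so the theory of $G$ is unstable. A sentence of
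first-order arithmetic is true if and only if some subset of $\lambda$
carries operations satisfying both that sentence and the second-order
Peano axioms. Hence $\Theo_2(\lambda)$ is undecidable, and so is the
theory of $G$.
\end{proof}

Since the translation does not depend on the rank, the classification
of elementary types given in \cite{ToNil} follows as well.

\begin{Th}
For free nilpotent groups $N_1,N_2$ of one class $s \ge 2$ and of
infinite ranks $\lambda_1,\lambda_2$,
$$
\aut{N_1} \equiv \aut{N_2} \iff \Theo_2(\lambda_1)=\Theo_2(\lambda_2).
$$
\end{Th}

\begin{proof}
Theorem \ref{Main} gives the implication from left to right. For the
converse, second-order logic can say of a binary operation on an
infinite set $D$ and of a subset $X \subseteq D$ that
\begin{itemize}
\item $D$ is a nilpotent group of class $\le s$ generated by $X$, and
$|X|=|D|$;
\item every map from $X$ to a nilpotent group of class $\le s$ with
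underlying set $D$ extends to a homomorphism.
\end{itemize}
These conditions describe the free nilpotent group of class $s$ and
rank $|D|$. Its automorphisms are binary relations on $D$. So each
first-order sentence about its automorphism group translates,
independently of $|D|$, into a second-order sentence about the set
$D$.
\end{proof}

\end{document}
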